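\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Short proofs of sharp traveling salesman theorems]{Rectifiable curves in Banach spaces:\\ short proofs of the sharp traveling salesman theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling salesman theorems compare the length of a shortest curve through a set with a multiscale sum of Jones' beta numbers. Badger and McCurdy showed that in $\ell_p$, $1<p<\infty$, finiteness of this sum is sufficient for a set to lie on a rectifiable curve when the exponent is $\min(p,2)$, that it is necessary when the exponent is $\max(2,p)$, and that neither exponent can be improved. We give a short, self-contained proof of all three statements. Sufficiency follows from counting degrees in a minimal spanning tree. Necessity follows from the monotonicity in $\delta$ of the Hausdorff premeasure $\Haus^1_\delta$ and of the least length of an inscribed polygon of mesh $\delta$, without filtrations, cores, or martingales. The case $p=2$ is Schul's theorem in Hilbert space.
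\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which sets lie on a curve of finite length, and how long must that curve be? This is the \emph{Analyst's Traveling Salesman Problem}. Jones \cite{Jones} answered it in the plane, Okikiolu \cite{Ok} in $\RR^n$, and Schul \cite{Schul} in Hilbert space. Badger and McCurdy \cite{BM1,BM2} found the optimal form that Schul's two estimates take in $\ell_p$. Their proof fills two long papers and calls on the main construction of a third \cite{BNV}. The purpose of this paper is to prove their theorem from first principles in a few pages.

\subsection{Beta numbers and multiresolution families}

Let $(\XX,|\cdot|)$ be a real Banach space of dimension at least 2, and let $E\subset\XX$ be nonempty. For a closed ball $Q=B(x,R)$ with $x\in E$, define the \emph{width} and the \emph{beta number} of $E$ in $Q$ by
\[
w_E(x,R)=\inf_L\sup_{y\in E\cap Q}\dist(y,L),\qquad \beta_E(Q)=\frac{w_E(x,R)}{\diam Q},
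\]
where $L$ runs over affine lines. A line through $x$ shows that $w_E(x,R)\le\min(R,\diam E)$.

A set is \emph{$r$-separated} if its distinct points are at least $r$ apart. An \emph{$r$-net} for $E$ is a maximal $r$-separated subset of $E$. Given nested $2^{-k}$-nets $X_k\subset X_{k+1}$ for $E$ and an \emph{inflation factor} $A>1$, the collection
\[
\mathscr G=\{B(x,A2^{-k}):x\in X_k,\ k\in\ZZ\}
\]
is a \emph{multiresolution family} for $E$. It is a \emph{partial} multiresolution family if the sets $X_k\subset E$ are only required to be $2^{-k}$-separated. For $\theta>0$, put
\[
S_{E,\theta}(\mathscr G)=\diam E+\sum_{Q\in\mathscr G}\beta_E(Q)^\theta\diam Q.
\]

\subsection{The theorem of Badger and McCurdy}

We prove the following two statements, which are Theorems 1.6 and 1.7 of \cite{BM1}. The first appears there with 240 in place of 100.

\begin{theorem}[sufficient condition in $\ell_p$]\label{t:suff}
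Let $1<p<\infty$, let $E\subset\ell_p$, and let $\mathscr G$ be a multiresolution family for $E$ with inflation factor $A\ge100$. If $S_{E,\min(p,2)}(\mathscr G)<\infty$, then $E$ lies on a curve $\Gamma$ with
\[
\Haus^1(\Gamma)\lesssim_{p,A}S_{E,\min(p,2)}(\mathscr G).
\]
This fails for every exponent larger than $\min(p,2)$.
\end{theorem}

\begin{theorem}[necessary condition in $\ell_p$]\label{t:nec}
Let $1<p<\infty$, let $\Sigma\subset\ell_p$ be connected, and let $\mathscr G$ be a (partial) multiresolution family for $\Sigma$ with inflation factor $A>1$. Then
\[
S_{\Sigma,\max(2,p)}(\mathscr G)\lesssim_{p,A}\Haus^1(\Sigma).
\]
This fails for every exponent smaller than $\max(2,p)$.
\end{theorem}

As in \cite{BM1}, the estimates hold in a wider class of spaces. We call $\XX$ \emph{uniformly smooth of power type} $\alpha\in(1,2]$ if, for some $K<\infty$,
\begin{equation}\label{e:smooth}
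|x+y|+|x-y|\le 2+K|y|^\alpha\quad\text{whenever }|x|=1.
\end{equation}
We call $\XX$ \emph{uniformly convex of power type} $q\in[2,\infty)$ if, for some $c>0$,
\begin{equation}\label{e:convex}
|x+y|\le 2-c|x-y|^q\quad\text{whenever }|x|=|y|=1.
\end{equation}
It is classical that $\ell_p$ satisfies these inequalities with $\alpha=\min(p,2)$ and $q=\max(2,p)$; see \cite{Hanner} and \cite[\S1.e]{LT}. We derive the sufficient condition from \eqref{e:smooth} in \S\ref{s:suff}, the necessary condition from \eqref{e:convex} in \S\ref{s:nec}, and sharpness in \S\ref{s:sharp}. The only other results that we quote are the Hahn--Banach and Arzel\`a--Ascoli theorems, Khintchine's inequality, and the equality of length and $\Haus^1$ for a simple curve.

The necessary condition has been the harder half, so we describe its proof first. Inscribe in the curve a nearly shortest polygon of mesh $\delta$, and follow one strand of this polygon across a ball of radius $R$, a fixed large multiple of $\delta$. If the curve stays within $10\delta$ of the strand inside the ball, then its width is controlled by the bending of the strand and by its width in \emph{one} much smaller ball. The second term can be absorbed. Otherwise, either the strand bends by a definite amount, or it is cheaper to cover the curve near the ball by a single set than by sets of diameter $\delta$. Each remaining term is therefore paid for by the decrease of a bounded monotone function between the scales $\delta$ and $5R$, and these decreases telescope.

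For the sufficient condition, we take a minimal spanning tree of each net $X_k$. Only one number, the cost of the tree, is carried from each scale to the next.

\subsection{Related work}

The earlier dimension-free proofs of the necessary condition that we know all follow Schul \cite{Schul}. Balls are sorted by the shapes of the arcs that cross them. Bent arcs are arranged into filtrations, and balls containing several flat arcs are counted by martingale weights on a tree of cores. Gaps in the original argument were repaired by Badger and McCurdy \cite{BM1,BM2} and, in Hilbert space, by Krandel \cite{Krandel}. The martingale estimate alone is the subject of \cite{BM2}. Bishop \cite{Bishop} gave a different proof in $\RR^n$, with constants depending on $n$.

We retain three ideas from this literature. Telescoping the lengths of inscribed polygons is due to Okikiolu \cite{Ok}, and our absorption step is a form of her summation of a geometric series over smaller scales. The alternative between a bent arc and extra length near a straight arc also comes from \cite{Ok,Schul}. Finally, Lemma \ref{l:excess} is a version of a lemma of David and Schul \cite[Lemma 8.2]{DS}. What appears to be new is to minimize over polygons and covers separately at each scale, so that nothing has to be nested, together with the recursion \eqref{e:recursion}. Hausdorff content is also central to the work of Azzam and Schul \cite{AS}, where it is used to define the beta numbers.

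Proofs of the sufficient condition \cite{Jones,Schul,BS,BNV,BM1} order the net points in flat balls and insert new points in that order, and so does ours. Using a norming functional for this purpose is an idea of Edelen, Naber, and Valtorta \cite{ENV}; Lemma \ref{l:flat} condenses the lemmas of \cite[\S\S2.1, 2.3]{BM1}. Our degree count replaces the inductive accounting for endpoints, such as the phantom length of \cite{BS}.

The examples borrow from \cite{ENV,BM1} the device of bending in a fresh coordinate direction at each generation. We use graphs of Takagi series (see \cite{AK}) in place of snowflakes, so that one formula covers all cases.

\section{Uniform smoothness and the sufficient condition}\label{s:suff}

\subsection{Flat separated sets}

Say that $y$ is \emph{between} $x$ and $z$ if
\[
\max(|x-y|,|y-z|)<|x-z|.
\]
Of any three points, at most one is between the other two.

\begin{lemma}[ordering]\label{l:flat}
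Assume \eqref{e:smooth}. Let $F\subset\XX$ be $s$-separated and lie within distance $h\le s/10$ of a line. Then $F$ has a linear order such that:
\begin{enumerate}
\item[(a)] for $x,y,z\in F$, the point $y$ is between $x$ and $z$ if and only if $x<y<z$ or $z<y<x$;
\item[(b)] if $x_0<\dots<x_n$, then $\sum_{i=1}^n|x_i-x_{i-1}|\le(1+K(8h/s)^\alpha)|x_n-x_0|$;
\item[(c)] each point of $F$ is at distance less than $2s$ from at most six other points of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that the line is $\RR e$, with $|e|=1$, and choose a linear functional $\phi$ with $\|\phi\|=\phi(e)=1$. The linear map $x\mapsto x-\phi(x)e$ has norm at most 2 and vanishes on the line, so it is bounded by $2h$ on $F$. Thus, for distinct $x,y\in F$ with $t=\phi(y-x)\ge0$, we have $y-x=te+u$, where $\phi(u)=0$ and $|u|\le4h$. Hence
\[
t\le|y-x|\le t+4h\quad\text{and}\quad t\ge s-4h>s/2>4h.
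\]
In particular, the values of $\phi$ on $F$ are more than $s/2$ apart, which gives (c).

Order $F$ by $\phi$. If $x<y<z$, then $|y-x|\le\phi(y-x)+4h<\phi(z-x)\le|z-x|$, and likewise $|z-y|<|z-x|$. This gives (a). Finally, $|te-u|\ge\phi(te-u)=t$, so \eqref{e:smooth} yields
\[
|y-x|=|te+u|\le t+Kt(|u|/t)^\alpha\le(1+K(8h/s)^\alpha)\,\phi(y-x).
\]
Summing over consecutive points gives (b).
\end{proof}

\subsection{Minimal spanning trees of nets}

The length of a graph with vertices in $\XX$ is the sum of $|u-v|$ over its edges $uv$. The next lemma is standard and holds in every Banach space.

\begin{lemma}[from trees to a curve]\label{l:curve}
Suppose that for all large $k$, the set $E$ has a finite $2^{-k}$-net with a spanning tree of length at most $M$. Then $E\subset f([0,1])$ for some $2M$-Lipschitz map $f:[0,1]\to\XX$.
\end{lemma}

\begin{proof}
The set $E$ is totally bounded, so the union of all segments with endpoints in $\overline E$ is compact. Walking along each edge of the $k$th tree twice gives a $2M$-Lipschitz map $f_k$ from $[0,1]$ into this compact set, which passes within $2^{-k}$ of each point of $E$. Take for $f$ the limit of a uniformly convergent subsequence.
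\end{proof}

\begin{theorem}[sufficient condition in uniformly smooth spaces]\label{t:smooth}
Assume \eqref{e:smooth}. Let $\mathscr G$ be a multiresolution family for $E\subset\XX$ with inflation factor $A\ge100$. If $S_{E,\alpha}(\mathscr G)<\infty$, then $E$ lies on a curve $\Gamma$ with $\Haus^1(\Gamma)\lesssim_{K,A}S_{E,\alpha}(\mathscr G)$.
\end{theorem}

\begin{proof}
We may assume that $\diam E>0$. Write $r=2^{-k}$. Call $v\in X_k$ \emph{flat} (at level $k$) if $w_E(v,Ar)\le r/40$. For such $v$, Lemma \ref{l:flat} orders $X_{k+1}\cap B(v,Ar)$, with $s=r/2$ and $h=2w_E(v,Ar)$. (A set of width zero is collinear.) Let $b_k$ be the number of non-flat points of $X_k$, and put
\[
\sigma_k=\sum_{v\in X_k}w_E(v,Ar)^\alpha r^{1-\alpha}.
\]
Then $b_kr\le40^\alpha\sigma_k$ and $\sum_k\sigma_k\le(2A)^{\alpha-1}S_{E,\alpha}(\mathscr G)$.

\emph{Step 1: the nets are finite.} Assign to each $x\in X_{k+1}\setminus X_k$ a \emph{parent} $v\in X_k$ with $|x-v|<r$. If a child $x$ of $v$ is flat at level $k+1$, then Lemma \ref{l:flat}(c), with $s=r/2$, applies to the set consisting of $v$ and its children, since these lie in $B(x,2r)$. Therefore
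\begin{equation}\label{e:children}
\text{each $v\in X_k$ has at most six children that are flat at level $k+1$.}
\end{equation}
Choose $k_0$ with $\diam E<2^{-k_0}\le2\diam E$. Then $X_{k_0}$ is a single point, and $\#X_{k+1}\le7\#X_k+b_{k+1}$ is finite by induction.

At level $k$, give an edge of length $t$ the \emph{cost} $t+\min(t,50r)$. Let $T_k$ be a spanning tree of $X_k$ of least total cost, and denote that cost by $\Phi_k$. We claim that
\begin{equation}\label{e:step}
\Phi_{k+1}\le\Phi_k+24r+C_K(\sigma_k+\sigma_{k+1}).
\end{equation}
Since $\Phi_{k_0}=0$ and cost dominates length, the theorem follows by summing \eqref{e:step} and applying Lemma \ref{l:curve}.

\emph{Step 2: counting degrees.} Call an edge of $T_k$ \emph{short} if its length is at most $50r$, and \emph{long} otherwise. Let $n$ be the number of long edges, and let $\deg u$ be the number of short edges at $u$. A vertex is \emph{regular} if it is flat and has degree 2.

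No $z\in X_k$ is between the endpoints of an edge $uv$ of $T_k$, for otherwise exchanging $uv$ for $uz$ or $zv$ would give a cheaper spanning tree. Suppose that $v$ is flat, and that $u$ either equals $v$ or is joined to $v$ by a short edge. All short edges at $u$ lie in $B(v,100r)$. By Lemma \ref{l:flat}(a), there is at most one of them on each side of $u$ in the order attached to $v$, so $\deg u\le2$.

Consequently, each short edge at a vertex of degree at least 3 has two non-flat endpoints. These edges form a forest on at most $b_k$ vertices, so $\sum_{\deg u\ge3}\deg u\le2b_k$. There are $\#X_k-1-n$ short edges in all, so $\sum_u(2-\deg u)=2n+2$. It follows that at most $2n+2+2b_k$ vertices have degree 0 or 1. Hence
\begin{equation}\label{e:irregular}
\text{at most $2n+2+3b_k$ vertices are not regular.}
\end{equation}

\emph{Step 3: refining the tree.} For each short edge with a flat endpoint, choose such an endpoint $v$. Replace the edge by the path that visits, in the order attached to $v$, all points of $X_{k+1}$ between its endpoints. The old edge costs exactly twice its length at level $k$, and the path costs at most twice its length at level $k+1$. Each $v$ is chosen at most twice, so by Lemma \ref{l:flat}(b) these replacements raise the cost by at most $C_K\sigma_k$.

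The new paths contain every child $x$ of a regular vertex $v$. Indeed, $v$ has a short edge $vu$ on the same side as $x$. Since $|x-v|<r\le|u-v|$, Lemma \ref{l:flat}(a) shows that $x$ is between $v$ and $u$.

Keep all other edges of $T_k$. On passing to level $k+1$, none of them becomes more expensive, and each long edge becomes cheaper by $25r$. Finally, join each child of a non-regular vertex to its parent, at a cost of at most $2r$. The result is a connected graph on $X_{k+1}$. By \eqref{e:children} and \eqref{e:irregular},
\[
\Phi_{k+1}\le\Phi_k+C_K\sigma_k-25rn+2r\big(6(2n+2+3b_k)+b_{k+1}\big).
\]
The coefficient of $n$ is negative, and \eqref{e:step} follows.
\end{proof}

\section{Uniform convexity and the necessary condition}\label{s:nec}

This section is devoted to the following result.

\begin{theorem}[necessary condition in uniformly convex spaces]\label{t:convex}
Assume \eqref{e:convex}. If $\Sigma\subset\XX$ is connected and $\mathscr G$ is a (partial) multiresolution family for $\Sigma$ with inflation factor $A>1$, then $S_{\Sigma,q}(\mathscr G)\lesssim_{q,c,A}\Haus^1(\Sigma)$.
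\end{theorem}

\subsection{Two coarse notions of length}

Recall that $\Haus^1_\delta(E)$ is the infimum of $\sum_i\diam U_i$ over all \emph{$\delta$-covers} of $E$, that is, countable covers by sets of diameter at most $\delta$. It is at most $\Haus^1(E)$, and it is additive over sets at mutual distance greater than $\delta$. If $G$ is connected and $x,z\in G$, then
\begin{equation}\label{e:connected}
\Haus^1_\delta(G\cap B(x,s))\ge s\quad\text{for }0\le s\le|x-z|,
\end{equation}
because the 1-Lipschitz function $y\mapsto|y-x|$ maps $G\cap B(x,s)$ onto $[0,s]$. In particular, $\diam G\le\Haus^1(G)$. Also, if $F\subset G$ is $r$-separated and has at least two points, then
\begin{equation}\label{e:packing}
\frac r3\,\#F\le\Haus^1_{r/4}\Big(G\cap\bigcup_{x\in F}B(x,r/3)\Big)\le\Haus^1(G).
\end{equation}

We may assume that $0<\Haus^1(\Sigma)<\infty$, and we first place $\Sigma$ on a curve by the usual argument. If $F$ is an $r$-net for $\Sigma$, then the open balls of radius $r$ about its points cover the connected set $\Sigma$. So $F$ has a spanning tree with edges shorter than $2r$, and this tree has length at most $6\Haus^1(\Sigma)$ by \eqref{e:packing}. Lemma \ref{l:curve} gives a $\lambda$-Lipschitz map $f:[0,1]\to\XX$ with
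\[
\Sigma\subset\Gamma:=f([0,1]),\qquad\lambda:=12\Haus^1(\Sigma).
\]
Fix $f$ for the rest of the section, and write $w=w_\Gamma$.

A \emph{$\delta$-partition} is a set $P=\{0=t_0<\dots<t_n=1\}$ with $\diam f([t_{i-1},t_i])\le\delta$ for all $i$. Put $\len P=\sum_i|f(t_i)-f(t_{i-1})|$, and define
\[
V(\delta)=\inf\{\len P:P\text{ is a $\delta$-partition}\},\qquad H(\delta)=\Haus^1_\delta(\Gamma),\qquad\Lambda=V+H.
\]
Both $V$ and $H$ are nonincreasing, with values in $[0,\lambda]$. Telescoping gives
\begin{equation}\label{e:telescope}
\sum_{k\in\ZZ}\big(\Lambda(a2^{-k})-\Lambda(b2^{-k})\big)\le2\lambda\lceil\log_2(b/a)\rceil\quad\text{for }0<a<b.
\end{equation}
The following observation does the work of the martingales in earlier proofs. We write $t^+=\max(t,0)$.

\begin{lemma}[merging]\label{l:merge}
Let $E_1,\dots,E_n\subset\Gamma$ be at mutual distance greater than $\delta$, and let each have diameter at most $D-2\delta$. Then
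\[
\sum_i\big(\Haus^1_\delta(E_i)-D\big)^+\le H(\delta)-H(D).
\]
\end{lemma}

\begin{proof}
Discard the sets whose terms vanish, and take any $\delta$-cover of $\Gamma$. No member meets two of the $E_i$. The members that meet $E_i$ have total diameter at least $\Haus^1_\delta(E_i)$, while their union has diameter at most $D$. Replace them by their union, for each $i$. We obtain a $D$-cover of $\Gamma$ whose total diameter is smaller by at least the left-hand side.
\end{proof}

\subsection{Estimates for three points}

Uniform convexity enters only through the next lemma.

\begin{lemma}[{cf.~\cite[Lemma 8.2]{DS}}]\label{l:excess}
Assume \eqref{e:convex}. If $\diam\{x,y,z\}\le D$, then
\[
\dist(z,[x,y])^q\le c^{-1}D^{q-1}\big(|x-z|+|z-y|-|x-y|\big).
\]
\end{lemma}

\begin{proof}
Write $z-x=su$ and $y-z=tv$, where $|u|=|v|=1$. By symmetry, and since the case $s=0$ is trivial, assume that $0<s\le t$. Then
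\[
|x-y|=|s(u+v)+(t-s)v|\le s+t-cs|u-v|^q.
\]
The point $x+\frac{s}{s+t}(y-x)$ differs from $z$ by $\frac{st}{s+t}(u-v)$. Hence $\dist(z,[x,y])^q\le s^q|u-v|^q\le c^{-1}s^{q-1}(s+t-|x-y|)$.
\end{proof}

\begin{lemma}[extrapolation]\label{l:extra}
Let $x,z,z'$ lie within distance $h$ of a line $L'$, with $|x-z|\le10\delta$ and $|z-z'|\ge\delta>0$. If $z$ and $z'$ lie within distance $d$ of a line $L$, then $\dist(x,L)\le44(d+h)$.
\end{lemma}

\begin{proof}
If $h\ge\delta/4$, then $\dist(x,L)\le d+10\delta\le d+40h$. Otherwise, choose $\bar x,\bar z,\bar z'\in L'$ within $h$ of $x,z,z'$. Then $|\bar x-\bar z|\le21\delta/2$ and $|\bar z-\bar z'|\ge\delta/2$, so $\bar x=(1-t)\bar z+t\bar z'$ with $|t|\le21$. After a translation, $\dist(\cdot,L)$ is a seminorm. Thus $\dist(\bar x,L)\le(|1-t|+|t|)(d+h)\le43(d+h)$.
\end{proof}

\subsection{Well-separated balls: a recursion between scales}

Define
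\[
W(R)=\sup\Big\{\sum_{y\in Y}w(y,R)^qR^{1-q}:Y\subset\Gamma\text{ is $10R$-separated}\Big\}.
\]
Each summand is at most $\min(R,\lambda)$, so $W(R)\le\lambda$ by \eqref{e:packing}.

\begin{proposition}[recursion]\label{p:recursion}
Assume \eqref{e:convex}. Let $\eta=2^{-14}$, $R>0$, and $\delta=\eta R/12$. Then
\begin{equation}\label{e:recursion}
W(R)\le\tfrac12W(\eta R)+C_{q,c}\big(\Lambda(\delta)-\Lambda(5R)\big)+2\min(R,\lambda)^qR^{1-q}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a $10R$-separated set $Y\subset\Gamma$ and a $\delta$-partition $P$. At most two of the balls $B(y,2R)$, $y\in Y$, contain $f(0)$ or $f(1)$. The last term of \eqref{e:recursion} accounts for their centers, which we remove from $Y$.

Given $y\in Y$, choose $t\in P$ with $|f(t)-y|\le\delta$. Let $a$ be the last point of $P$ before $t$, and $b$ the first point of $P$ after $t$, whose image lies outside $B(y,2R)$. Then
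\[
f([a,b])\subset E_y:=\Gamma\cap B(y,2R+\delta).
\]
Let $z_0=f(a),z_1,\dots,z_n=f(b)$ be the images of the successive points of $P\cap[a,b]$, let $Z=\{z_0,\dots,z_n\}$, and put
\[
g_y=\sum_{i=1}^n|z_i-z_{i-1}|-|z_n-z_0|,\qquad m_y=\big(\Haus^1_\delta(E_y)-4R-4\delta\big)^+.
\]
The sets $E_y$ are more than $\delta$ apart, so the intervals $[a,b]$ belonging to different $y$ are disjoint. Deleting from $P$ the points interior to these intervals leaves a $5R$-partition and reduces $\len P$ by $\sum_y g_y$. This and Lemma \ref{l:merge} give
\begin{equation}\label{e:gains}
\sum_{y\in Y}g_y\le\len P-V(5R),\qquad\sum_{y\in Y}m_y\le H(\delta)-H(5R).
\end{equation}
We now estimate $w(y,R)$ for a single $y$.

\emph{Case 1: some $x\in\Gamma\cap B(y,R)$ has $\dist(x,Z)>10\delta$.} Each point of $f([a,b])$ is within $\delta$ of $Z$. Hence $f([a,b])$ and $\Gamma\cap B(x,8\delta)$ are subsets of $E_y$ at distance greater than $\delta$. Applying \eqref{e:connected} to both,
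\begin{align*}
\Haus^1_\delta(E_y)\ge|z_n-z_0|+8\delta
&\ge|z_n-f(t)|+|f(t)-z_0|-g_y+8\delta\\
&\ge4R+6\delta-g_y.
\end{align*}
So $g_y+m_y\ge2\delta$, and
\begin{equation}\label{e:case1}
w(y,R)^qR^{1-q}\le R\le(6/\eta)(g_y+m_y).
\end{equation}

\emph{Case 2: every point of $\Gamma\cap B(y,R)$ is within $10\delta$ of $Z$.} Let $L$ be a line containing $z_0$ and $z_n$. By Lemma \ref{l:excess}, the set $Z$ lies within distance $d$ of $L$, where $d^q=c^{-1}(5R)^{q-1}g_y$. Let $x_y$ be a point of $\Gamma\cap B(y,R)$ farthest from $L$, and choose $z\in Z$ with $|x_y-z|\le10\delta$. We have $|z_n-z|>R-10\delta>\delta$, and consecutive points $z_i$ are at most $\delta$ apart. So some $z'\in Z$ satisfies $\delta\le|z-z'|\le2\delta$. The points $x_y,z,z'$ lie in $\Gamma\cap B(x_y,12\delta)$, and $12\delta=\eta R$. Lemma \ref{l:extra} therefore gives
\[
w(y,R)\le\dist(x_y,L)\le44\big(d+w(x_y,\eta R)\big).
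\]
Since $q\ge2$, we have $88^q\eta^{q-1}\le(88^2\eta)^{q-1}\le\frac12$. Thus
\begin{equation}\label{e:case2}
w(y,R)^qR^{1-q}\le88^q5^{q-1}c^{-1}g_y+\tfrac12\,w(x_y,\eta R)^q(\eta R)^{1-q}.
\end{equation}

The points $x_y$ arising in Case 2 are at least $8R\ge10\eta R$ apart, so the last terms in \eqref{e:case2} sum to at most $\frac12W(\eta R)$. Add \eqref{e:case1} and \eqref{e:case2} over $Y$ and apply \eqref{e:gains}. Taking the infimum over $P$, and then the supremum over $Y$, proves \eqref{e:recursion}.
\end{proof}

\subsection{Overlapping balls}

In infinite dimensions, the balls of one generation need not have bounded overlap. The merging lemma deals with this as well.

\begin{lemma}[clustering]\label{l:cluster}
If $F\subset\Gamma$ is $r$-separated and $R=Ar$ with $A>1$, then
\[
\sum_{x\in F}w(x,R)^qR^{1-q}\le66A\,W(R)+3A\big(\Lambda(r/4)-\Lambda(22R)\big).
\]
\end{lemma}

\begin{proof}
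The set $F$ is finite by \eqref{e:packing}. Choose $y\in F$ with $w(y,R)$ largest, remove the cluster $F_y$ of points lying in $B(y,10R)$, and repeat with the remaining points until none are left. The chosen centers form a $10R$-separated set $Y$. Put $N=66A$. By the choice of $y$ and the bound $w(y,R)\le R$,
\begin{equation}\label{e:cluster}
\sum_{x\in F_y}w(x,R)^qR^{1-q}\le N\,w(y,R)^qR^{1-q}+(\#F_y-N)^+R.
\end{equation}
The sets $\Gamma\cap\bigcup_{x\in F_y}B(x,r/3)$, $y\in Y$, are at least $r/3$ apart and have diameter at most $21R$. Apply Lemma \ref{l:merge} to them, with $\delta=r/4$ and $D=22R=Nr/3$. By \eqref{e:packing},
\[
\frac r3\sum_{y\in Y}(\#F_y-N)^+\le H(r/4)-H(22R)\le\Lambda(r/4)-\Lambda(22R).
\]
Now sum \eqref{e:cluster} over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Write \eqref{e:recursion} as $W(R)\le\frac12W(\eta R)+e(R)$, and put $R_k=A2^{-k}$. Summing two geometric series gives $\sum_k\min(R_k,\lambda)^qR_k^{1-q}\le4\lambda$. Together with \eqref{e:telescope}, this shows that $\sum_ke(R_k)\lesssim_{q,c}\lambda$. Because $W$ is bounded, iteration yields $W(R_k)\le\sum_{j\ge0}2^{-j}e(R_{k+14j})$. Hence
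\[
\sum_{k\in\ZZ}W(R_k)\le2\sum_{k\in\ZZ}e(R_k)\lesssim_{q,c}\lambda.
\]
Since $\Sigma\subset\Gamma$, Lemma \ref{l:cluster} and \eqref{e:telescope} now give
\[
\sum_{Q\in\mathscr G}\beta_\Sigma(Q)^q\diam Q\le\sum_{k\in\ZZ}\sum_{x\in X_k}w(x,R_k)^qR_k^{1-q}\lesssim_{q,c,A}\lambda=12\Haus^1(\Sigma).
\]
Adding $\diam\Sigma\le\Haus^1(\Sigma)$ completes the proof.
\end{proof}

\section{Sharpness of the exponents via Takagi graphs}\label{s:sharp}

Theorems \ref{t:smooth} and \ref{t:convex} contain the estimates in Theorems \ref{t:suff} and \ref{t:nec}. Sharpness follows from part (a) below with $s=\min(p,2)$ and part (b) with $s=\max(2,p)$. As in \cite[\S5]{BM1}, each curve works for all the exponents concerned and for all multiresolution families.

\begin{proposition}\label{p:examples}
Let $1<p<\infty$ and $s\in\{2,p\}$.
\begin{enumerate}
\item[(a)] Some curve $\Gamma\subset\ell_p$ has $\Haus^1(\Gamma)=\infty$, although $S_{\Gamma,\theta}(\mathscr G)<\infty$ for all $\theta>s$ and all multiresolution families $\mathscr G$ for $\Gamma$.
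\item[(b)] Some curve $\Gamma\subset\ell_p$ has $\Haus^1(\Gamma)<\infty$, although $S_{\Gamma,\theta}(\mathscr G)=\infty$ for all $0<\theta<s$ and all multiresolution families $\mathscr G$ for $\Gamma$.
\end{enumerate}
\end{proposition}

\subsection{The construction}

Let $e_0,e_1,\dots$ be the standard basis of $\ell_p$. For $n\ge1$, put $v_n=e_1$ if $s=2$, and $v_n=e_n$ otherwise. Let $\psi_n(t)=\dist(t,2^{1-n}\ZZ)$. Then $0\le\psi_n\le2^{-n}$, and the derivatives $\psi_n'=\pm1$ are the Rademacher functions. Given a decreasing sequence $a_n\in(0,1/4]$, define
\[
f_k(t)=te_0+\sum_{n=1}^ka_n\psi_n(t)v_n,\qquad f=\lim_{k\to\infty}f_k,\qquad\Gamma=f([0,1]).
\]
We have $\|f-f_k\|_\infty\le a_k2^{-k}$, and $f_k$ is the polygon inscribed in $f$ at the points of $2^{-k}\ZZ$. Its length is
\begin{equation}\label{e:length}
\lambda_k=\int_0^1\Big|e_0+\sum_{n\le k}a_n\psi_n'(t)v_n\Big|\,dt\simeq1+\Big(\sum_{n\le k}a_n^s\Big)^{1/s}.
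\end{equation}
This is immediate when $v_n=e_n$. When $v_n=e_1$, it follows from Khintchine's inequality $\int_0^1|\sum a_n\psi_n'|\simeq(\sum a_n^2)^{1/2}$. The $e_0$-coordinate of $f(t)$ is $t$, so $f$ is injective and $\Haus^1(\Gamma)=\lim_k\lambda_k$.

Below, $\mathscr G$ is any multiresolution family for $\Gamma$, with nets $X_k$ and inflation factor $A>1$. Implicit constants may depend on $p$, $\theta$, and $A$.

\subsection{Infinite length and a finite sum}

For part (a), take $a_n=\frac14n^{-1/s}$ and $\theta>s$. By \eqref{e:length}, $\lambda_k\simeq(\log k)^{1/s}$ for $k\ge2$, so $\Haus^1(\Gamma)=\infty$.

Each $X_k$ is finite, because $\Gamma$ is compact. When $2^{-k}>\diam\Gamma$, level $k$ has one ball, which contributes at most $(\diam\Gamma)^\theta2^{k(\theta-1)}$ to $S_{\Gamma,\theta}(\mathscr G)$. These terms are summable, so only large $k$ need attention.

Put $r=2^{-k}$ and $T=f^{-1}(X_k)$. The points $f_k(t)$, $t\in T$, are $r/2$-separated, so $\#T\le1+2\lambda_k/r$. Moreover, $f_k$ is $k$-Lipschitz, so $T$ is $r/(2k)$-separated. For $t\in T$, the $e_0$-coordinate shows that
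\[
\Gamma\cap B(f(t),Ar)\subset f(I_t),\qquad I_t=[t-Ar,t+Ar]\cap[0,1].
\]
Let $j=k-\lceil3\log_2k\rceil$, which exceeds $k/2$ for large $k$. The interval $I_t$ meets $2^{-j}\ZZ$ for at most $(2^j+1)(4Ak+1)\lesssim k^{-2}/r$ values of $t\in T$. For any other $t$, the map $f_j$ is affine on $I_t$, and on this interval $f-f_j$ differs from its value at $t$ by at most
\[
Ar\sum_{j<n\le k}a_n+2a_kr\lesssim r\,k^{-1/s}\log k.
\]
Hence $\beta_\Gamma(B(f(t),Ar))\lesssim k^{-1/s}\log k$ for these $t$. Altogether, level $k$ contributes at most a constant times
\[
k^{-2}+(\log k)^{1/s}\big(k^{-1/s}\log k\big)^\theta.
\]
This is summable because $\theta>s$, which proves (a).

\subsection{Finite length and an infinite sum}

For part (b), take $a_n=\frac14n^{-1/s}/\log(n+2)$ and $0<\theta<s$. Since $s>1$, we have $\sum a_n^s<\infty$, so $\lambda=\Haus^1(\Gamma)$ is finite. Fix an integer $m\ge0$ with $2^{1-m}\lambda\le A-1$. Let $k\ge0$ and $n=k+m$.

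At least half of the $2^n$ dyadic intervals $I\subset[0,1]$ of length $2^{-n}$ satisfy
\[
\diam f(I)\le2^{1-n}\lambda\le(A-1)2^{-k}.
\]
Each of these arcs $f(I)$ lies in a ball of level $k$. The $e_0$-coordinate shows that one ball contains at most $2^{m+1}A$ of them. So the number of balls $Q$ of level $k$ that contain such an arc is $\gtrsim2^k$.

Fix such a ball $Q$ and arc $f(I)$. The value of $f$ at the midpoint of $I$ differs from the average of its values at the endpoints by $a_{n+1}2^{-n-1}v_{n+1}$. Under the coordinate projection onto the plane spanned by $e_0$ and $v_{n+1}$, which has norm 1, these three values become the vertices of a triangle of area $a_{n+1}4^{-n-1}$ and diameter $\lesssim2^{-n}$. A plane triangle whose vertices lie within $h$ of a line has area at most a constant times $h$ times its diameter. It follows that $\beta_\Gamma(Q)\gtrsim a_{n+1}$. Therefore
\[
S_{\Gamma,\theta}(\mathscr G)\gtrsim\sum_{k\ge0}a_{k+m+1}^\theta=\infty.
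\]
This proves Proposition \ref{p:examples}, and with it Theorems \ref{t:suff} and \ref{t:nec}.

\end{document}
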